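\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title[Cubic surfaces with three nodes]{Points of bounded height on cubic surfaces \\ with $3\mathbf{A}_1$ singularity type \\ and on the associated cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11D45, 14G05}

\begin{document}

\begin{abstract}
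We study the one-parameter family of split cubic surfaces over $\Q$ with three nodes. For each member we prove the predicted asymptotic formula for the number of integral points of bounded anticanonical height on the smooth locus. We also prove the Batyrev--Manin--Tschinkel formula for all rational points off the lines, for a range of heights which penalize proximity to the nodes. The same method establishes Manin's conjecture, with Peyre's constant, for a family of cubic fourfolds put forward by Browning, Munshi and Wang. The main tool is a self-duality of the lattices which come from a determinantal representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V\subset\PP^3$ be a cubic surface over $\Q$ with at most rational double points, let $U$ be the complement of its lines, and let $H$ be the exponential height defined by the maximum norm. If the lines and the singular points are rational, in which case $V$ is called split, Manin's conjecture \cite{FMT} predicts that $U$ has asymptotically $cB\log(B)^6$ rational points of height at most $B$. The constant $c$ was described by Peyre \cite{Pey}. Batyrev and Manin \cite{BM} and Batyrev and Tschinkel \cite{BT} have extended these predictions to other heights.

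The conjecture is known for the toric surface of type $3\mathbf{A}_2$ \cite{BTtoric} and for surfaces of types $\mathbf{E}_6$ \cite{BBD}, $\mathbf{D}_5$ \cite{BD}, $2\mathbf{A}_2+\mathbf{A}_1$ \cite{LB1}, $\mathbf{D}_4$ \cite{LB2} and $\mathbf{A}_5+\mathbf{A}_1$ \cite{BaD}. For Cayley's surface, which has four nodes, the order of magnitude is due to Heath-Brown \cite{HB2} and the asymptotic formula is the subject of a recent preprint of Zhao \cite{Zhao}. None of these singularity types has moduli.

Here we turn to the surfaces with only three nodes, which depend on one parameter and degenerate to Cayley's surface. Throughout, $(i,j,k)$ denotes a permutation of $(1,2,3)$. Given a system $A=(a_{ij})_{i\neq j}$ of six non-zero integers, we set
$$c_i=a_{jk}a_{kj},\qquad a_+=a_{12}a_{23}a_{31},\qquad a_-=a_{21}a_{32}a_{13},\qquad \gamma=a_++a_-,$$
and we call $A$ admissible if $a_+\neq a_-$. For such a system, let $V$ be the surface
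\begin{equation}\label{V}
x_1x_2x_3=x_0^2(c_1x_1+c_2x_2+c_3x_3-\gamma x_0).
\end{equation}
It contains twelve lines, and its singularities are the three nodes $x_0=x_j=x_k=0$. Every split cubic surface of type $3\mathbf{A}_1$ has such an equation. Indeed, placing the nodes at these points and translating each $x_i$ by a multiple of $x_0$ gives the shape \eqref{V}. The lines are rational exactly when $T^2-\gamma T+c_1c_2c_3$ has rational roots $a_\pm$, and a double root would produce a fourth node.

Let $x\in U(\Q)$ have coprime integral coordinates. We define
$$n_i(x)=\gcd(x_0,x_j,x_k),\qquad n(x)=n_1(x)n_2(x)n_3(x).$$
Thus $n(x)=1$ means that $x$ is not congruent to a node modulo any prime, that is, $x$ is an integral point of the complement of the nodes. We set
$$N^{\circ}(B)=\#\{x\in U(\Q),\ n(x)=1,\ H(x)\leq B\}.$$
Let $\pi_i(x)=(x_0:x_j:x_k)$ be the projection from the $i$-th node. For $\kappa\geq0$, we also set
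$$H_\kappa(x)=H(x)\prod_{i=1}^3\left(\frac{H(x)}{H(\pi_i(x))}\right)^{\kappa},\qquad N_\kappa(B)=\#\{x\in U(\Q),\ H_\kappa(x)\leq B\}.$$
On the minimal desingularization $\widetilde V$, with exceptional curves $E_1,E_2,E_3$, this is a height attached to $-K_{\widetilde V}+\kappa(E_1+E_2+E_3)$. Our main result is as follows. The local densities are defined in section~\ref{constant}.

\begin{theorem}\label{surface}
Let $A$ be admissible. As $B$ tends to $+\infty$, we have
$$N^{\circ}(B)\sim\frac7{144}\,\omega_\infty(0)\prod_p\left(1-\frac1p\right)^4\omega_p^{\circ}\cdot B\log(B)^3,$$
and, for every $\kappa>1/2$,
$$N_\kappa(B)\sim\frac7{144}\,\omega_\infty(\kappa)\prod_p\left(1-\frac1p\right)^4\omega_p(\kappa)\cdot B\log(B)^3.$$
Both constants are positive.
\end{theorem}

The class group of $V$ has rank $4$, and these formulas have the shape predicted in \cite{BM}, \cite{Pey} and \cite{BT}. Frei and Loughran \cite{FL} have treated non-anticanonical heights on conic bundle surfaces, in a range where the main term is a convergent sum over the fibres. Here the adjoint divisor is rigid and contracting it gives back the cubic surface $V$, so the problem reduces neither to curves nor to a surface of higher degree.

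Theorem~\ref{surface} falls short of Manin's conjecture for $V$ itself, which is the case $\kappa=0$. There, almost all points should have $n(x)$ as large as a power of $B$, and for such points we only prove an upper bound.

We do obtain the full conjecture for a family of cubic fourfolds lying above these surfaces. For $\bz=(\bu,\bw)=(u_1,u_2,u_3,w_1,w_2,w_3)$, let
$$M_A(\bz)=\begin{pmatrix}u_1&a_{12}w_3&a_{13}w_2\\ a_{21}w_3&u_2&a_{23}w_1\\ a_{31}w_2&a_{32}w_1&u_3\end{pmatrix},$$
whose determinant is
$$F_A(\bz)=u_1u_2u_3-c_1u_1w_1^2-c_2u_2w_2^2-c_3u_3w_3^2+\gamma w_1w_2w_3.$$
With respect to the Leray measure $|\D\bz/\D F_A|$ on $F_A=0$, let $\sigma_p$ be the volume of the set of primitive zeros in $\Z_p^6$ and let $\sigma_\infty(\varphi)$ be the integral of a function $\varphi$ over the real zeros.

\begin{theorem}\label{fourfold}
Let the $a_{ij}$ be non-zero rational numbers with $a_+\neq a_-$, and let $\varphi:\R^6\to\R$ be continuous and compactly supported. As $R$ tends to $+\infty$, we have
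$$\sum_{\substack{\bz\in\Z^6\ \mathrm{primitive}\\ F_A(\bz)=0}}\varphi\left(\frac{\bz}{R}\right)=\left(2\sigma_\infty(\varphi)\prod_p\left(1-\frac1p\right)\sigma_p+o(1)\right)R^3\log(R).$$
\end{theorem}

Browning, Munshi and Wang \cite[section 1]{BMW} single out the fourfolds
$$x_1y_1^2+x_2y_2^2+x_3y_3^2=\lambda x_1x_2x_3+\mu y_1y_2y_3,\qquad \lambda(\lambda\mu^2-4)\neq0,$$
as a case which may be especially deep. They expect a main term of order $R^3\log(R)$ when $\lambda(\lambda\mu^2-4)$ is a square. This is exactly the condition for the equation to be proportional to some $F_A$, so theorem~\ref{fourfold} confirms their expectation. The degenerate member $(\lambda,\mu)=(0,0)$ is the subject of \cite{BMW}, and $(\lambda,\mu)=(4,1)$ is governed by Schmidt's count of quadratic points in the plane \cite{Sch}.

Let us describe the proofs. A zero of $F_A$ has a kernel vector $\bd$ and a cokernel vector $\be$. As in Katznelson's work on singular matrices \cite{Kat}, we fix the shorter one, so that $\bz$ runs over a lattice of rank $3$. Outside a thin range of sizes, the expected number of points in this lattice is large, and the difficulty is to show that few of the lattices are skew. We observe that, when $\gamma\neq0$, a short vector of the dual lattice is again a zero of a form of the same family, of smaller height. When $\gamma=0$ it gives a diagonal conic through $\bd$. An upper bound of the right order can therefore be converted into an asymptotic formula. For the surfaces, we get this upper bound by taking the geometric mean of the estimates given by three conic fibrations, in the spirit of \cite{HB2}. Discarding thin ranges by means of an upper bound is a device which also appears in \cite{Zhao}. For the fourfolds, the duality supplies the upper bound as well.

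Section~\ref{prelim} contains the lattice lemmas, including the duality. Sections~\ref{torsor} and~\ref{constant} deal with the torsor and with the constant. Theorems~\ref{surface} and~\ref{fourfold} are proved in sections~\ref{proof1} and~\ref{proof2}. Implied constants may depend on $A$ and on $\eps>0$, which is arbitrarily small and may change from line to line.

\section{Preliminaries}\label{prelim}

\subsection{Geometry of numbers}

\begin{lemma}\label{plane}
Let $\Gamma\subset\Z^2$ be a lattice of rank $2$ and let $W_1,W_2,\vartheta>0$. Let $P$ be a non-zero real binary form of degree $m\in\{1,2\}$, and let $\|P\|$ be the maximum of $|P|$ on the box $|w_1|\leq W_1$, $|w_2|\leq W_2$. The number of $(w_1,w_2)\in\Gamma$ in this box with $\gcd(w_1,w_2)=1$ and $|P(w_1,w_2)|\leq\vartheta\|P\|$ is
$$\ll1+\min(1,\vartheta^{1/m})\frac{W_1W_2}{\det\Gamma}.$$
\end{lemma}

\begin{proof}
The product of the norms of the complex linear factors of $P$ is $\asymp\|P\|$. So one of these factors $\ell$ satisfies $|\ell(w_1,w_2)|\ll\vartheta^{1/m}\|\ell\|$. This defines a symmetric convex subset of the box of area $O(\min(1,\vartheta^{1/m})W_1W_2)$. If this set contains two independent vectors of $\Gamma$, it contains $O(\text{area}/\det\Gamma)$ points of $\Gamma$. Otherwise it contains at most two of the points to be counted.
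\end{proof}

\begin{lemma}\label{space}
Let $\Lambda\subset\R^6$ be a lattice of rank $3$ with successive minima $\lambda_1\leq\lambda_2\leq\lambda_3$, and let $\varphi$ be a compactly supported Lipschitz function. Then
$$\sum_{\bz\in\Lambda\ \mathrm{primitive}}\varphi\left(\frac{\bz}R\right)=\frac{R^3}{\zeta(3)\det\Lambda}\int_{\Lambda\otimes\R}\varphi+O_\varphi\left(1+\frac{R^2}{\lambda_1\lambda_2}\right).$$
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is supported in the unit ball. Remove from $\Lambda$ the line through a shortest vector. For $r<\lambda_2$, the sum of $\varphi(\bz/r)$ over the remaining vectors vanishes. For $r\geq\lambda_2$, it equals $r^3\int\varphi/\det\Lambda+O(r^2/\lambda_1\lambda_2)$. This follows by using a fundamental domain of diameter $O(\lambda_3)$ if $r\geq\lambda_3$, and otherwise both the sum and the main term are absorbed by the error term. The estimate also holds for $r<\lambda_2$, for the latter reason. M\"obius inversion completes the proof.
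\end{proof}

\subsection{Diagonal conics}

The next lemma is only needed when $\gamma=0$. Its first part is the diagonal case of a result of Heath-Brown \cite[Theorem 2]{HB1}. Its second part is the upper bound in the main theorem of Le Boudec \cite{LB3}.

\begin{lemma}\label{conics}
Consider the equation $t_1d_1^2+t_2d_2^2+t_3d_3^2=0$.
\begin{enumerate}
\item For fixed $\bt\in\Z_{\neq0}^3$, the number of primitive solutions $\bd$ with $|d_i|\leq D_i$ is
$$\ll|t_1t_2t_3|^\eps\left(1+\gcd(t_1t_2,t_1t_3,t_2t_3)\left(\frac{D_1D_2D_3}{|t_1t_2t_3|}\right)^{1/2}\right).$$
\item The number of solutions with $\bt,\bd\in\Z_{\neq0}^3$ primitive and $|\bt|^2|\bd|\leq X$ is $O(X\log(2X))$.
\end{enumerate}
\end{lemma}

\subsection{A self-dual family of lattices}\label{lattices}

For $\bd\in\Z^3$ non-zero, we define
$$\Lambda_\bd(A)=\{\bz\in\Z^6,\ M_A(\bz)\bd=0\}.$$
The $i$-th equation is
\begin{equation}\label{row}
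u_id_i+a_{ij}w_kd_j+a_{ik}w_jd_k=0.
\end{equation}
Over any field in which $\bd$ and the $a_{ij}$ are non-zero, these three equations are independent. Indeed, $u_i$ only occurs in the $i$-th one, and the equations with $d_i=0$, of which there are at most two, are visibly independent. Hence $\Lambda_\bd=\Lambda_\bd(A)$ has rank $3$, and $\det\Lambda_\bd\asymp|\bd|^3$ if $\bd$ is primitive.

For each place $v$, let $\nu_v$ be the Leray measure defined by \eqref{row} on $\Lambda_\bd\otimes\Q_v$. If $d_1d_2d_3\neq0$, then $\bw$ is a system of coordinates on this space and $\nu_v=\D\bw/|d_1d_2d_3|_v$. By the product formula, the covolume of $\Lambda_\bd$ for $\nu_\infty$ is $\prod_p\nu_p(\Lambda_\bd\otimes\Z_p)^{-1}$. The independence of the equations has two further consequences for primitive $\bd\in\Z_p^3$. First, the $\nu_p$-integral of a fixed locally constant function on $\Z_p^6$ is a locally constant function of $\bd$. Second, if $p$ divides no $a_{ij}$, then $\Lambda_\bd\otimes\Z_p$ has measure $1$ and maps onto the space of solutions of \eqref{row} modulo $p$.

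Let $C$ be the matrix with entries $C_{kk}=0$ and $C_{ki}=a_{ij}$, and let $C^\sharp$ be its adjugate. We have $\det C=\gamma$. Let $A'$ be the system given by $a'_{kj}=a_{ij}$ and let $A^T$ be the transpose of $A$. Both operations exchange $a_+$ and $a_-$.

\begin{lemma}\label{duality}
Let $d_1d_2d_3\neq0$ and let $\boldsymbol\theta\cdot\bw$ be a linear form which is integral on $\Lambda_\bd(A)$. Set $t_k=d_id_j\theta_k$ and $y_k=d_k\theta_k$. Then $\bt\in\Z^3$, and the following holds.
\begin{enumerate}
\item If $\gamma\neq0$, the vector $\bz'$ defined by $u'_k=-\gamma t_k$ and $w'_k=d_k(C^\sharp\mathbf y)_k$ lies in $\Lambda_\bd(A')$.
\item If $\gamma=0$, there is $\mathbf b\in\Z_{\neq0}^3$, depending only on $A$, such that $\mathbf b\cdot\mathbf y\in\Z$ and
$$b_1t_1d_1^2+b_2t_2d_2^2+b_3t_3d_3^2=d_1d_2d_3\,\mathbf b\cdot\mathbf y.$$
\end{enumerate}
If the form has Euclidean norm $\lambda$ on $\Lambda_\bd\otimes\R$, then $|\bt|\ll|\bd|^2\lambda$. Moreover, $|\bz'|\ll|\bd|^2\lambda$ in the first case and $\mathbf b\cdot\mathbf y\ll|\bd|\lambda$ in the second.
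\end{lemma}

\begin{proof}
Since $\Lambda_\bd$ is a direct summand of $\Z^6$, the form is the restriction of $\mathbf r\cdot\bu+\mathbf s\cdot\bw$ for some $(\mathbf r,\mathbf s)\in\Z^6$. Eliminating $\bu$ by means of \eqref{row} gives
$$t_k=s_kd_id_j-a_{ij}r_id_j^2-a_{ji}r_jd_i^2.$$
Equivalently, $\mathbf y=\mathbf s^*-d_1d_2d_3\,C\mathbf r^*$, where $s_k^*=s_kd_k$ and $r_k^*=r_k/d_k^2$. It follows that
$$w'_k=d_k(C^\sharp\mathbf s^*)_k-\gamma r_kd_id_j$$
is an integer. In addition,
$$a'_{kj}w'_id_j+a'_{ki}w'_jd_i=d_id_j(CC^\sharp\mathbf y)_k=\gamma t_kd_k=-u'_kd_k,$$
which proves (1).

If $\gamma=0$, we take a non-zero integral row vector $\mathbf b$ with $\mathbf bC=0$. The shape of $C$ shows that no $b_k$ vanishes. We have $\mathbf b\cdot\mathbf y=\mathbf b\cdot\mathbf s^*$ and $t_kd_k^2=d_1d_2d_3y_k$, which proves (2).

These formulas remain true for any real vector $(\mathbf r,\mathbf s)$ which induces the given form. Choosing one of norm $\lambda$ proves the last assertions.
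\end{proof}

\section{The universal torsor}\label{torsor}

We use the affine coordinates $\xi_i=x_i/x_0$ and we set $\eta_i=\xi_j\xi_k-c_i$. The equation \eqref{V} can be written
\begin{equation}\label{affine}
\xi_i\eta_i=c_j\xi_j+c_k\xi_k-\gamma.
\end{equation}
Three of the lines lie in $x_0=0$. Each equation $\xi_i=0$ gives one more line and each equation $\eta_i=0$ gives two. Thus $U$ is the open set where $x_0$ and all the $\xi_i$ and $\eta_i$ are non-zero.

Let $\bn=(n_1,n_2,n_3)$ be a triple of pairwise coprime positive integers and let $n=n_1n_2n_3$. We write $U_\bn$ for the set of $x\in U(\Q)$ such that $n_i(x)=n_i$ for all $i$. These sets form a partition of $U(\Q)$. We define $U_{\bn,p}\subset U(\Q_p)$ in the same way, by equality of the $p$-adic valuations. Finally, $A_\bn$ denotes the admissible system $(a_{ij}n_j)$.

\begin{lemma}\label{param}
The formulas
\begin{equation}\label{x}
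x_0=nw_1w_2w_3,\qquad x_i=n_jn_ku_iw_i^2
\end{equation}
define a surjection onto $U_\bn$ from the set of $\bz\in\Z^6$ which are mapped into $U$ and satisfy $F_{A_\bn}(\bz)=0$ and
\begin{equation}\label{gcd}
\gcd(n_i,u_iw_i)=1,\qquad \gcd(w_i,u_jw_j)=1\qquad(i\neq j).
\end{equation}
A fibre is obtained by multiplying $w_1,w_2,w_3$ by arbitrary units, $\bu$ being then determined. The same is true for $\Z_p$ and $U_{\bn,p}$.
\end{lemma}

\begin{proof}
The substitution \eqref{x} turns \eqref{V} into $F_{A_\bn}(\bz)=0$, and \eqref{gcd} implies that the vector \eqref{x} is primitive with $\gcd(x_0,x_j,x_k)=n_i$.

Conversely, take a primitive vector and work at a prime $p$. Suppose that $p\nmid n$. If $p\nmid x_0$, the $w_i$ have to be units. If $p\mid x_0$, then $x_0^2\mid x_1x_2x_3$ and $p$ divides exactly one of $x_1,x_2,x_3$, say $x_1$. So $x_0^2\mid x_1$, and the only possibility is that $w_2,w_3,u_2,u_3$ and $x_0/w_1$ are units.

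Suppose now that $p\mid n_3$, say. Then $x_3$ is a unit, and so must be $u_3$ and $w_3$. The numbers $x_l'=x_l/n_3$ for $l\in\{0,1,2\}$ are coprime and $x_0'^2\mid x_1'x_2'$, so the previous argument applies to them. In every case the valuations of the $w_i$ are determined and \eqref{gcd} holds.
\end{proof}

The remaining coordinates of the torsor come from the kernel and the cokernel. The diagonal cofactors of $M_{A_\bn}(\bz)$ are the numbers $n_jn_kw_i^2\eta_i$, so this matrix has rank $2$. Let $\bd$ be a primitive vector in its kernel, which is unique up to a unit.

\begin{lemma}\label{cofactors}
Over $\Z$ or $\Z_p$, there is an integral vector $\be$ such that
\begin{align}
n_id_ie_i&=u_ju_k-c_in_jn_kw_i^2=n_jn_kw_i^2\eta_i,\label{diag}\\
d_ie_j&=a_{ik}a_{kj}n_kw_iw_j-a_{ij}u_kw_k=n_kw_iw_j(a_{ik}a_{kj}-a_{ij}\xi_k).\label{off}
\end{align}
It lies in the kernel of $M_{(A^T)_\bn}(\bz)$, and
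\begin{equation}\label{gcdde}
\gcd(d_ie_j,d_je_i)\mid a_+-a_-.
\end{equation}
\end{lemma}

\begin{proof}
Modulo $n_j$, the equation $F_{A_\bn}(\bz)=0$ says that $u_j$ times the $j$-th diagonal cofactor vanishes. So $n_j$ divides this cofactor, and it visibly divides the two other entries of the $j$-th column of the adjugate matrix. This column is therefore equal to $n_je_j\bd$ for an integer $e_j$, which gives \eqref{diag} and \eqref{off}. The row vector $(n_je_j)_j$ annihilates $M_{A_\bn}(\bz)$, which is the claim about the kernel. Finally,
\begin{equation}\label{comb}
a_{ji}d_ie_j-a_{ij}d_je_i=\pm(a_+-a_-)n_kw_iw_j,
\end{equation}
and $(a_+-a_-)u_kw_k$ is also an integral combination of $d_ie_j$ and $d_je_i$. Since $n_kw_iw_j$ and $u_kw_k$ are coprime, \eqref{gcdde} follows.
\end{proof}

Over $\Z$, each point of $U_\bn$ thus corresponds to exactly $16$ pairs $(\bz,\bd)$.

\section{Calculation of the constant}\label{constant}

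Let $\omega=\D\xi_1\wedge\D\xi_2/\eta_3$. For a place $v$ and $x\in U(\Q_v)$, we set
$$\hh_v=\max(1,|\xi_1|_v,|\xi_2|_v,|\xi_3|_v),\qquad\rho_v=\prod_{i=1}^3\frac{\hh_v}{\max(1,|\xi_j|_v,|\xi_k|_v)}.$$
Then $\tau_v=|\omega|_v/\hh_v$ is Peyre's local Tamagawa measure on $\widetilde V(\Q_v)$, and $H_\kappa=Hn^\kappa\rho_\infty^\kappa$ on $U_\bn$. The densities in theorem~\ref{surface} are
$$\omega_v(\kappa)=\int_{U(\Q_v)}\rho_v^{-\kappa}\,\D\tau_v,\qquad\omega_p^\circ=\tau_p(U_{(1,1,1),p}).$$
They are positive, as one sees in a neighbourhood of $(0:0:1:1)$. For all but finitely many $p$, the surface $\widetilde V$ has $p^2+7p+1$ points modulo $p$, of which $3(p+1)$ lie on the exceptional curves. The valuation of $n(x)$ is the order of contact with these curves. For such $p$ we get
$$\omega_p^\circ=1+\frac4p-\frac2{p^2},\qquad\omega_p(\kappa)=\omega_p^\circ+\frac{3(1-p^{-2})}{p^{1+\kappa}-1}.$$
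We define $\mathfrak S_\bn=\prod_p(1-1/p)^4\tau_p(U_{\bn,p})$. For $\kappa>0$, we then have
\begin{equation}\label{euler}
\sum_\bn\frac{\mathfrak S_\bn}{n^\kappa}=\prod_p\left(1-\frac1p\right)^4\omega_p(\kappa).
\end{equation}

The twelve lines correspond to the variables $w_i,u_i,d_i,e_i$, and the classes of $w_1,w_2,w_3,d_1$ form a basis of the class group of $V$. A linear form on this group with value $1$ at $-K_V$ takes values $t_i$, $1-2t_i$, $t_i+s$, $t_i-s$ on the lines, where $t_1+t_2+t_3=1$. The effective cone constant is therefore
\begin{equation}\label{alpha}
\int_{\substack{t_1+t_2+t_3=1\\ 0\leq t_i\leq1/2}}2\min(t_1,t_2,t_3)\,\D t_1\D t_2=2\cdot\frac18\cdot\frac7{36}=\frac7{144}.
\end{equation}

We now relate $\tau_p$ to the lattices $\Lambda_\bd(A_\bn)$. Setting $\beta_i=n_id_i/w_i$, their equations become
\begin{equation}\label{beta}
\xi_i=-(a_{ij}\beta_j+a_{ik}\beta_k)/\beta_i.
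\end{equation}
This identifies $U$ with an open subset of the torus with coordinates $\beta_1/\beta_3$ and $\beta_2/\beta_3$. By lemma~\ref{cofactors}, the inverse is given by
\begin{equation}\label{inverse}
\beta_j/\beta_i=(a_{jk}a_{ki}-a_{ji}\xi_k)/\eta_i.
\end{equation}
The Jacobian of $(\xi_1,\xi_2)$ with respect to the logarithms of these coordinates is $\xi_1\xi_2-a_{12}a_{21}=\eta_3$. Hence
\begin{equation}\label{omega}
\omega=\D\log(\beta_1/\beta_3)\wedge\D\log(\beta_2/\beta_3).
\end{equation}
For primitive $\bd\in\Z_p^3$, let $f_p(\bd)$ be the $\nu_p$-measure of the set of $\bz\in\Lambda_\bd(A_\bn)\otimes\Z_p$ satisfying \eqref{gcd}. We set $f_p(\bd)=0$ if $\bd$ is not primitive.

\begin{lemma}\label{local}
We have $\prod_p\int_{\Z_p^3}f_p(\bd)\,\D\bd=n\mathfrak S_\bn$.
\end{lemma}

\begin{proof}
By \eqref{omega}, we have
$$\frac{\D\bw\,\D\bd}{|d_1d_2d_3|_p}=|w_1w_2w_3|_p\cdot\frac{\D\bw\,\D d_3}{|w_1w_2w_3d_3|_p}\cdot|\omega|_p.$$
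Above a point of $U_{\bn,p}$, the vector $(w_1,w_2,w_3,d_3)$ runs over a coset of $(\Z_p^\times)^4$ by lemma~\ref{param}, and $|w_1w_2w_3|_p=|n|_p^{-1}\hh_p^{-1}$. The integral is therefore $(1-1/p)^4|n|_p^{-1}\tau_p(U_{\bn,p})$.
\end{proof}

\section{Proof of the main theorem}\label{proof1}

\subsection{Upper bounds}

We write $\hh=\hh_\infty$, and we measure the real proximity of a point to the lines by
$$\Delta=\max_i\max(\hh,|\xi_i|^{-1},|\eta_i|^{-1}).$$
By a \emph{block} we mean the set of points of some $U_\bn$ for which each of the twelve numbers $|w_i|,|d_i|,|\xi_i|,|\eta_i|$ lies in a given dyadic interval. We have
\begin{equation}\label{sizes}
H=n|w_1w_2w_3|\hh,\qquad u_iw_i=n_iw_jw_k\xi_i,\qquad u_ju_k=n_jn_kw_i^2\xi_j\xi_k.
\end{equation}
Together with \eqref{diag}, this shows that $H$, $\Delta$, $|u_i|$ and $|e_i|$ are also constant on a block up to bounded factors. In estimates for a block, all these letters stand for their values at any one of its points.

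\begin{lemma}\label{block}
There is an absolute constant $c>0$ such that, uniformly in $\bn$, the cardinality of a block is
$$\ll\min\left(Hn^{-1/2}\Delta^{-2c},\ H^{1+\eps}n^{-2/3}\right).$$
\end{lemma}

\begin{proof}
Let $S_3$ be the number of vectors $(w_3,d_3,e_3,u_1,u_2)$ which arise from the block, and define $S_1$ and $S_2$ by symmetry. These vectors satisfy
\begin{equation}\label{base}
u_1u_2-n_3d_3e_3=c_3n_1n_2w_3^2.
\end{equation}
Assume for instance that $|u_1|\ll|u_2|$ and $|d_3|\ll|e_3|$, the other cases being identical. The integer $u_1$ is coprime to $n_1w_3$, and \eqref{diag} with $i=2$ shows that $\gcd(u_1,n_2)\mid c_2$. So \eqref{base} gives $\gcd(u_1,n_3d_3)\ll1$. Once $w_3,u_1,d_3$ are fixed, the number of pairs $(u_2,e_3)$ is thus
$$\ll1+\min(|u_2/d_3|,|e_3/u_1|)\ll|u_2e_3/u_1d_3|^{1/2}.$$
Alternatively, we can fix $w_3,d_3,e_3$ and use the divisor bound. We obtain
\begin{align}
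S_3&\ll|w_3||d_3e_3u_1u_2|^{1/2}=n_1n_2n_3^{-1/2}|w_3|^3|\xi_1\xi_2\eta_3|^{1/2},\label{S1}\\
S_3&\ll H^\eps|w_3d_3e_3|=H^\eps n_1n_2n_3^{-1}|w_3|^3|\eta_3|.\label{S2}
\end{align}

Fix one of these vectors. The point is then determined by the coprime pair $(w_1,w_2)$, since \eqref{affine} gives $\xi_3$. By \eqref{off}, the numbers $d_3e_1$ and $d_1e_3$ are the values at $(w_1,w_2)$ of two fixed linear forms. Their contents are bounded because $\gcd(n_2w_3,u_2)=1$. These values are divisible by $d_3$ and $e_3$ respectively, and $\gcd(d_3,e_3)\ll1$ by \eqref{gcdde}. So $(w_1,w_2)$ lies in a lattice of determinant $\gg|d_3e_3|$.

We apply lemma~\ref{plane} to several forms. The two linear forms have norm $\gg n_2|w_1w_3|$, and the product of their values is $(n_2w_1w_3)^2\eta_1\eta_3$. By \eqref{comb}, one of the values is $\gg n_2|w_1w_3|$, so the other is $\ll n_2|w_1w_3||\eta_1\eta_3|$. The same holds with the indices $1$ and $2$ exchanged. Moreover, by \eqref{affine} and \eqref{sizes},
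$$c_1n_2u_1w_1^2-\gamma n_1n_2w_3w_1w_2+c_2n_1u_2w_2^2=n_1n_2w_1w_2w_3\,\xi_3\eta_3,$$
and this quadratic form has norm $\gg n_1n_2|w_1w_2w_3|\max(|\xi_1|,|\xi_2|)$. The cardinality of the block is therefore
\begin{equation}\label{count}
\ll S_3+S_3\vartheta\frac{|w_1w_2|}{|d_3e_3|},\qquad\vartheta=\min\left(1,|\eta_1\eta_3|,|\eta_2\eta_3|,\frac{|\xi_3\eta_3|^{1/2}}{\max(|\xi_1|,|\xi_2|)^{1/2}}\right).
\end{equation}
By symmetry, we may assume that $S_3\leq(S_1S_2S_3)^{1/3}$. Using \eqref{S1}, we find that \eqref{count} is $\ll Hn^{-1/2}(G_1+G_2)$, where
$$G_1=\hh^{-1}|\xi_1\xi_2\xi_3|^{1/3}|\eta_1\eta_2\eta_3|^{1/6},\qquad G_2=\hh^{-1}|\xi_1\xi_2/\eta_3|^{1/2}\vartheta.$$

By \eqref{affine}, the numbers $\xi_i\eta_i$ and $\xi_1\xi_2\xi_3$ are $O(\hh)$. Hence $G_1\ll\hh^{-1/3}$. The last term in the definition of $\vartheta$ gives
\begin{equation}\label{G2}
G_2\leq\hh^{-1}\left(\min(|\xi_1|,|\xi_2|)|\xi_3|\right)^{1/2}\ll\hh^{-1/2},
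\end{equation}
because the quantity in parentheses is at most $\max(|\xi_3|,|\xi_1\xi_2\xi_3|)$. Now let $\mu$ be the least of $1$, the $|\xi_i|$ and the $|\eta_i|$. Clearly $G_1\ll\hh^{O(1)}\mu^{1/6}$. We also have $G_2\ll\hh^{O(1)}\mu^{1/2}$. This follows from the second or third term of $\vartheta$ if $\mu$ is one of the $|\eta_i|$, and from \eqref{G2} otherwise. Since $\Delta=\max(\hh,1/\mu)$, a weighted geometric mean of these bounds gives $G_1+G_2\ll\Delta^{-2c}$.

If we use \eqref{S2} instead, we find that \eqref{count} is
$$\ll H^{1+\eps}\left(n^{-2/3}\hh^{-1}|\eta_1\eta_2\eta_3|^{1/3}+n^{-1}\right).$$
Expanding the product and using $\xi_1\xi_2\xi_3\ll\hh$ shows that $\eta_1\eta_2\eta_3\ll\hh^2$, which gives the second bound.
\end{proof}

\begin{lemma}\label{upper}
Uniformly in $\bn$ and in $B,Z\geq1$, we have
\begin{align}
\#\{x\in U_\bn,\ H\leq B,\ \Delta\geq Z\}&\ll B\log(2B)^3n^{-1/2}Z^{-c},\label{sharp}\\
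\#\{x\in U_\bn,\ H\leq B\}&\ll B^{1+\eps}n^{-2/3}.\label{lossy}
\end{align}
\end{lemma}

\begin{proof}
Fix dyadic intervals for $H$ and $\Delta$. By \eqref{inverse}, there are $O(\log(2\Delta)^8)$ choices for the dyadic sizes of the $\xi_i$, of the $\eta_i$ and of the ratios $\beta_j/\beta_1$. There are $O(\log(2B)^3)$ choices for those of $w_1,w_2,d_1$. These data leave $O(1)$ possible blocks. It remains to sum the bounds of lemma~\ref{block}, noting that $\Delta\ll B^{O(1)}$.
\end{proof}

\subsection{Zeros without coprimality conditions}

Let $\mathcal Z_A(B)$ be the set of zeros $\bz\in\Z^6$ of $F_A$ for which the vector
$$\mathbf X=(w_1w_2w_3,\ u_1w_1^2,\ u_2w_2^2,\ u_3w_3^2)$$
has coordinates bounded by $B$ and defines a point $x$ of $U$. The last condition means that the coordinates of $\bz$ and the diagonal cofactors of $M_A(\bz)$ are non-zero. Let $h(\bz)$ be the greatest common divisor of the coordinates of $\mathbf X$ and let $n(\bz)=n(x)$.

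\begin{lemma}\label{tail}
For $B,L\geq1$, we have
$$\#\{\bz\in\mathcal Z_A(B),\ h(\bz)n(\bz)\geq L\}\ll B^{1+\eps}L^{-1/8}.$$
\end{lemma}

\begin{proof}
Let $\bn,\bu^*,\bw^*$ be the coordinates of $x$ given by lemma~\ref{param}, and write $h=h(\bz)$. We make two remarks.

First, if $p\nmid hc_1c_2c_3$, then $v_p(n)$ is even. Indeed, suppose that $p\mid n_3$. Then $X_3$ is a unit and \eqref{V} gives $v_p(X_1X_2)=2v_p(w_1w_2)$. So $u_1$ and $u_2$ are units and $v_p(n_3)=2\min(v_p(w_1),v_p(w_2))$.

Second, if $p\nmid nu_1^*u_2^*u_3^*$, then $v_p(h)\neq1$. Otherwise $2v_p(w_i)\leq v_p(X_i)=1+2v_p(w_i^*)$ for all $i$. This gives $v_p(X_0)\leq v_p(x_0)$, which is absurd.

We can thus write $n=bn'm^2$ and $h=n'h'$, where $b\mid c_1c_2c_3$ and where $h'$ is the product of a divisor of $nu_1^*u_2^*u_3^*$ and a squarefull number. For given $x$ and $n'$, there are $O(B^\eps Y^{1/2})$ such $h'$ in $[Y,2Y[$. Each of them comes from $O(B^\eps)$ vectors $\bz$, since $w_1w_2w_3=\pm hx_0$. Moreover $H(x)\leq B/n'Y$. By \eqref{lossy} and Rankin's trick, the quantity to be estimated is
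$$\ll B^{1+\eps}\sum_{Y\text{ dyadic}}\ \sum_{n',m\geq1}\frac{Y^{1/2}}{n'Y(n'm^2)^{2/3}}\left(\frac{Yn'^2m^2}L\right)^{1/8}\ll B^{1+\eps}L^{-1/8}.\qedhere$$
\end{proof}

\subsection{Short vectors of the dual lattices}

We now fix $\bn$ and a small $\delta>0$. Implied constants may depend on both, and $B$ is assumed to be large. We write $\Lambda_\bd=\Lambda_\bd(A_\bn)$. For $\bd\in\Z_{\neq0}^3$, we define
$$\sigma=(|d_1d_2d_3|/B)^{1/3},\qquad W_i=|d_i|/\sigma,$$
so that $W_1W_2W_3=B$. Let $\mathcal D$ be the set of $\bd$ such that
\begin{equation}\label{range}
|d_i|\geq B^\delta,\qquad\sigma\leq B^{-\delta},\qquad W_i^2\leq B^{1-\delta}\qquad(1\leq i\leq3).
\end{equation}
Let $\mathcal D^*$ be the set of primitive $\bd\in\mathcal D$ such that each $\gcd(d_i,d_j)$ divides $a_+-a_-$. The last condition in \eqref{range} can be rewritten as
\begin{equation}\label{range'}
|d_jd_k|\geq B^\delta\sigma|d_i|.
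\end{equation}
Set $Y=B^{\delta/8}$. Let $r(\bd)$ be the number of non-zero forms $\boldsymbol\theta\cdot\bw$ which are integral on $\Lambda_\bd$ and satisfy $|\theta_i|\leq Y/W_i$ for all $i$.

\begin{lemma}\label{short}
We have
$$\sum_{\bd\in\mathcal D^*}\frac{r(\bd)}{|d_1d_2d_3|}\ll B^{-\delta/2}.$$
\end{lemma}

\begin{proof}
Restrict $\bd$ to a dyadic box $|d_i|\asymp D_i$ and set $D=D_1D_2D_3$. It suffices to show that there are $O(B^\eps Y\sigma D)$ pairs $(\bd,\boldsymbol\theta)$. We apply lemma~\ref{duality} to $A_\bn$. We have $y_k\ll Y\sigma$ and $t_k\ll Y\sigma D_iD_j/D_k$, and $Y\sigma\leq B^{-7\delta/8}$.

Suppose first that $\gamma\neq0$. The pair $(\bd,\boldsymbol\theta)$ is determined by $(\bd,\bz')$. Here $\bz'$ is a non-zero solution of the equations \eqref{row} for the system $(A_\bn)'$, and $w_k'\ll Y\sigma D_k$. We claim that no coordinate of $\bz'$ vanishes. Recall that the $\gcd(d_i,d_j)$ are bounded.
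\begin{itemize}
\item If $w_j'=w_k'=0$, then $w_i'\neq0$. The $j$-th and $k$-th equations give $|w_i'|\gg D_jD_k$, which contradicts \eqref{range'}.
\item If $w_i'=0$ and $w_j'w_k'\neq0$, the same equations give $|w_k'|\gg D_j$ and $|w_j'|\gg D_k$. This contradicts $w_j'w_k'\ll(Y\sigma)^2D_jD_k$.
\item If $u_i'=0$ and $w_j'\neq0$, the $i$-th equation gives $|w_j'|\gg D_j$, which is again impossible.
\end{itemize}
This proves the claim.

If the first diagonal cofactor of $\bz'$ vanishes, then $u_2'u_3'$ is a fixed multiple of $w_1'^2$. There are $O(Y\sigma D)$ choices for $w_1',d_2,d_3$, and then $O(B^\eps)$ choices for $u_2',u_3'$. The second equation determines the non-zero product $w_3'd_1$, and the two others then determine $w_2'$ and $u_1'$. So this case contributes $O(B^\eps Y\sigma D)$, and the same goes for the other cofactors. In the remaining case, $\bz'$ determines $\pm\bd$ and lies in $\mathcal Z_{(A_\bn)'}(B')$ for some $B'\ll(Y\sigma)^3D$. Lemma~\ref{tail} with $L=1$ bounds this contribution by $O(B^\eps(Y\sigma)^3D)$.

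Suppose now that $\gamma=0$. The integer $\mathbf b\cdot\mathbf y$ is $O(Y\sigma)$, so it vanishes and $\sum_kb_kt_kd_k^2=0$. If $t_i=0$, then $|t_j|\gg D_k^2$, which contradicts \eqref{range'}. So $0<|t_1t_2t_3|\ll T$, where $T=(Y\sigma)^3D$. The series $\sum_\bt\gcd(t_1t_2,t_1t_3,t_2t_3)|t_1t_2t_3|^{-1-\eps}$ converges, as its Euler product shows. Summing the first bound of lemma~\ref{conics} over $\bt$, we see that the number of pairs is $\ll B^\eps(T+(TD)^{1/2})\ll B^\eps Y\sigma D$.
\end{proof}

\subsection{Poisson summation}

Let $\Phi$ be a smooth compactly supported function on $U(\R)\times\R_{>0}$, on which implied constants may depend. We set
$$I(\Phi)=\int\Phi(x,y)\,|\omega|\,\D y.$$
The conditions \eqref{range} say that $(\log|d_i|/\log B)_i$ lies in a certain polytope $\Pi_\delta\subset\R^3$, which does not depend on $B$.

\begin{lemma}\label{poisson}
We have
$$\sum_{\substack{x\in U_\bn\\ \bd\in\mathcal D}}\Phi\left(x,\frac{|x_0|}B\right)=\left(\frac{\vol(\Pi_\delta)}3\mathfrak S_\bn I(\Phi)+o(1)\right)B\log(B)^3.$$
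\end{lemma}

\begin{proof}
Call the sum $S$. For fixed $\bd$, the formulas \eqref{x} and \eqref{beta} express the summand as a function $\Phi_\bd(\bw)$. The function $\mathbf v\mapsto\Phi_\bd(W_1v_1,W_2v_2,W_3v_3)$ is smooth, has compact support in $(\R^\times)^3$, and only depends on the signs of the $d_i$. The map $\bw\mapsto(x_0,\beta_1/\beta_3,\beta_2/\beta_3)$ is a bijection of $(\R^\times)^3$ whose logarithmic Jacobian is $3$. So \eqref{omega} gives
\begin{equation}\label{real}
\int\Phi_\bd\,\D\nu_\infty=\frac{2BI(\Phi)}{3n|d_1d_2d_3|}.
\end{equation}
By lemmas~\ref{param} and~\ref{cofactors},
$$16S=\sum_{\bd\in\mathcal D^*}\ \sum_{\substack{\bz\in\Lambda_\bd\\ \eqref{gcd}}}\Phi_\bd(\bw).$$

Let $q$ be the product of the primes dividing $n(a_+-a_-)\prod a_{ij}$. Let $g(\bz)$ be the product of the primes $p\nmid q$ at which \eqref{gcd} fails, and set $L=B^{\delta/10}$. We replace the indicator of $g(\bz)=1$ by $\sum_{\ell\mid g(\bz),\,\ell\leq L}\mu(\ell)$. The difference is $O(B^\eps)$, and it vanishes unless $g(\bz)>L$. A prime dividing $w_i$ and $u_jw_j$ divides $X_0$, $X_i$ and $X_j$. So $g(\bz)\mid h(\bz)n(\bz)$ in the notation of lemma~\ref{tail} for the system $A_\bn$, and the total error is $O(B^{1+\eps}L^{-1/8})$.

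For each $\ell$, the conditions on $\bz$ only depend on its class in $\Lambda_\bd/q\ell\Lambda_\bd$. We apply the Poisson summation formula. The frequencies are the vectors $\boldsymbol\theta/q\ell$, where $\boldsymbol\theta\cdot\bw$ is integral on $\Lambda_\bd$. For any fixed $K$, the contribution of such a frequency is
$$\ll_K\frac B{|d_1d_2d_3|}\left(1+\max_i\frac{W_i|\theta_i|}{q\ell}\right)^{-K}.$$
Since $d_1d_2d_3\boldsymbol\theta\in\Z^3$ and $Y/L=B^{\delta/40}$, the frequencies with $\max_iW_i|\theta_i|>Y$ contribute $O(1)$ in total. By lemma~\ref{short}, the other non-zero frequencies contribute $O(LB^{1-\delta/2})$ in total.

For given $\bd$, the zero frequencies give the product of \eqref{real} and
\begin{equation}\label{truncated}
\prod_{p\mid q}f_p(\bd)\sum_{\substack{\ell\leq L\\ \gcd(\ell,q)=1}}\mu(\ell)\prod_{p\mid\ell}(1-f_p(\bd)).
\end{equation}
Let $p\nmid q$. The classes of $\Lambda_\bd/p\Lambda_\bd$ excluded by \eqref{gcd} lie in the subspaces $w_i=w_j=0$ and $w_i=u_j=0$. By \eqref{row}, these have codimension $2$ if $p\nmid d_1d_2d_3$, and they are proper subspaces if $p$ divides exactly one $d_i$. So for every $\bd$ we have
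\begin{equation}\label{fp}
0\leq1-f_p(\bd)\ll p^{-2}\gcd(p,d_1)\gcd(p,d_2)\gcd(p,d_3).
\end{equation}
It follows that, for $\bd\in\mathcal D^*$, the quantity \eqref{truncated} equals $\prod_pf_p(\bd)+O(B^\eps L^{-1/2})$. By \eqref{gcdde} over $\Z_p$, this product vanishes on $\mathcal D\setminus\mathcal D^*$. We have proved that
$$16S=\frac{2BI(\Phi)}{3n}\sum_{\bd\in\mathcal D}\frac{\prod_pf_p(\bd)}{|d_1d_2d_3|}+O(B).$$

By \eqref{fp}, restricting the product to $p\leq P$ changes the sum over $\bd$ by $O(\log(B)^3/P)$. The restricted product is periodic in $\bd$, and all the $|d_i|$ are at least $B^\delta$. Letting $B$ and then $P$ tend to $+\infty$ and using lemma~\ref{local}, we find that the sum over $\bd$ is
$$(8\vol(\Pi_\delta)n\mathfrak S_\bn+o(1))\log(B)^3,$$
which completes the proof.
\end{proof}

\subsection{Conclusion}

Let $x\in U_\bn$ be such that $\Phi(x,|x_0|/B)\neq0$. Write $|w_i|=B^{t_i}$ and $|d_1/w_1|=B^s$. By \eqref{diag}, \eqref{inverse} and \eqref{sizes}, we have
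$$B^{t_1+t_2+t_3}\asymp B,\quad|u_i|\asymp B^{1-2t_i},\quad|d_i|\asymp B^{t_i+s},\quad|e_i|\asymp B^{t_i-s},\quad\sigma\asymp B^s.$$
All the coordinates are non-zero integers. So the points for which one of the numbers $|s|$, $1-2t_i$, $t_i\pm s$ is at most $2\delta$ lie in $O(\delta\log(B)^3)$ blocks, with a constant independent of $\delta$. By lemma~\ref{block}, they contribute $O(\delta B\log(B)^3)$.

The system $A^T$ defines the same surface as $A$. By lemma~\ref{cofactors}, its primitive kernel vector $\be^*$ is $\be$ divided by a bounded integer. Each remaining point has $\bd\in\mathcal D$ or $\be^*\in\mathcal D$, according to the sign of $s$, and no point has both properties. We apply lemma~\ref{poisson} to $A$ and to $A^T$. The map $(t_1,t_2,s)\mapsto(t_i+s)_i$ has Jacobian $3$, so $2\vol(\Pi_\delta)/3$ tends to the integral \eqref{alpha} as $\delta$ tends to $0$. Therefore
$$\sum_{x\in U_\bn}\Phi\left(x,\frac{|x_0|}B\right)=\left(\frac7{144}\mathfrak S_\bn I(\Phi)+o(1)\right)B\log(B)^3.$$

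Let $\kappa\geq0$. The condition $H\rho_\infty^\kappa\leq B$ reads $|x_0|/B\leq\hh^{-1}\rho_\infty^{-\kappa}$, and it implies $H\leq B$. By \eqref{sharp}, the points with $\Delta\geq Z$ or $H\leq B/Z$ contribute $O((Z^{-c}+Z^{-1})B\log(B)^3)$. The other points lie in a compact region, whose indicator we approximate from above and below by functions $\Phi$. Letting $Z$ tend to $+\infty$, we obtain
\begin{equation}\label{fixed}
\#\{x\in U_\bn,\ H\rho_\infty^\kappa\leq B\}=\left(\frac7{144}\mathfrak S_\bn\omega_\infty(\kappa)+o(1)\right)B\log(B)^3.
\end{equation}

The case $\kappa=0$, $\bn=(1,1,1)$ is the first formula of theorem~\ref{surface}. The quantity $N_\kappa(B)$ is the sum over $\bn$ of the left-hand side of \eqref{fixed}, with $B$ replaced by $B/n^\kappa$. By \eqref{sharp}, the term indexed by $\bn$ is $O(n^{-\kappa-1/2}B\log(B)^3)$ uniformly in $\bn$, and this is summable if $\kappa>1/2$. Dominated convergence and \eqref{euler} complete the proof of theorem~\ref{surface}.

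\section{The cubic fourfolds}\label{proof2}

We may assume that $\varphi$ is non-negative and Lipschitz. The facts about $\nu_v$ recalled in section~\ref{lattices} remain valid for rational $a_{ij}$, provided that the primes dividing a denominator are also set aside. If $m$ is a common denominator, then $(\bu,\bw)\mapsto(m\bu,\bw)$ sends the zeros of $F_A$ to zeros of $F_{mA}$ and embeds $\Lambda_\bd(A)$ in $\Lambda_\bd(mA)$ with bounded index. In all upper bounds, we may thus assume that $A$ is integral.

\subsection{Setting up}

In this section $\bd$ is always primitive, and $\lambda_1\leq\lambda_2\leq\lambda_3$ are the successive minima of $\Lambda_\bd=\Lambda_\bd(A)$. We define
$$P_A(R,D)=\frac12\sum_{|\bd|\leq D}\ \sum_{\bz\in\Lambda_\bd\ \mathrm{primitive}}\varphi\left(\frac\bz R\right),\qquad E_A(D)=\sum_{|\bd|\leq D}\frac1{\lambda_1\lambda_2},$$
and $\mathfrak c=\sigma_\infty(\varphi)\prod_p(1-1/p)\sigma_p$.

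\begin{lemma}\label{P}
For $1\leq D\ll R$, we have
$$P_A(R,D)=\mathfrak cR^3\log(D)+o(R^3\log(R))+O(R^2E_A(D)).$$
\end{lemma}

\begin{proof}
We apply lemma~\ref{space}. The error terms add up to $O(D^3+R^2E_A(D))$. The main term for $\bd$ is
$$R^3\int\varphi\,\D\nu_\infty\cdot\frac1{\zeta(3)}\prod_p\nu_p(\Lambda_\bd\otimes\Z_p).$$
The integral is a continuous function of $\bd\neq0$, homogeneous of degree $-3$, and the product is periodic on primitive vectors. Up to $o(R^3\log(R))$, the sum over $\bd$ is therefore the product of the local volumes of the variety $M_A(\bz)\bd=0$.

Where $M_A(\bz)$ has rank $2$, the Leray measure of this variety is the product of $|\D\bz/\D F_A|$ and the measure $\D t/|t|$ on the kernel. This is seen by reducing the matrix locally to $\operatorname{diag}(1,1,F_A)$. The rest of the variety has measure zero. So the real volume is $2\sigma_\infty(\varphi)R^3\log(D)$, and the $p$-adic volume of the pairs of primitive vectors is $(1-1/p)\sigma_p$.
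\end{proof}

If $M_A(\bz)$ has rank $2$, its adjugate is $g\,\bd\,\be^T$, where $g$ is an integer and where $\bd$ and $\be$ are primitive kernel vectors of $M_A(\bz)$ and of $M_{A^T}(\bz)=M_A(\bz)^T$. Thus $\min(|\bd|,|\be|)\ll|\bz|$. A matrix of rank $1$ also has a kernel vector of norm $O(|\bz|)$. If $N(R)$ denotes the sum in theorem~\ref{fourfold}, we deduce that, for some constant $C_0$,
\begin{equation}\label{NP}
N(R)\leq P_A(R,C_0R)+P_{A^T}(R,C_0R).
\end{equation}

\subsection{Application of the duality}

\begin{lemma}\label{E}
We have $E_A(D)\ll D\log(2D)^{1/2}$.
\end{lemma}

\begin{proof}
We may restrict the sum to $|\bd|\asymp D$, so that $\lambda_1\lambda_2\lambda_3\asymp D^3$. If $d_i=0$ and $d_jd_k\neq0$, the equations \eqref{row} have three independent solutions of norm $O(D^2)$, supported respectively on $u_i$, on $(w_j,w_k)$ and on $(w_i,u_j,u_k)$. Hence $\lambda_1\lambda_2\gg D$, and the vectors $\bd$ with a zero coordinate contribute $O(D)$.

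For the other $\bd$, let $\mu(\bd)$ be the least norm of a non-zero vector of $\Lambda_\bd(A')$ if $\gamma\neq0$. If $\gamma=0$, let it be the least norm of a non-zero integral solution $\bt$ of $\sum_kb_kt_kd_k^2=0$. The dual of $\Lambda_\bd$ contains a non-zero form of norm $\asymp1/\lambda_3\asymp\lambda_1\lambda_2/D^3$. So lemma~\ref{duality} gives
\begin{equation}\label{minima}
\lambda_1\lambda_2\gg D\min(D,\mu(\bd)).
\end{equation}

For $T\ll D$, we count the $\bd$ with $\mu(\bd)\leq T$. Call $\bd$ exceptional if its shortest vector $\bz'$ gives a matrix of rank $1$, or if its shortest vector $\bt$ has a zero coordinate. In the first case, the combination of minors used in \eqref{comb} shows that $w_i'w_j'=0$ for all $i\neq j$. So two of the $w_i'$ vanish, say $w_j'$ and $w_k'$, and $u_j'/u_k'$ is a fixed multiple of $(d_k/d_j)^2$. In both cases, some ratio $d_j/d_k$ therefore has height $O(T^{1/2})$. There are $O(D^2T^{1/2})$ such $\bd$. Summing over dyadic $T$ and using \eqref{minima}, we see that the exceptional vectors contribute $O(D)$. So do the vectors with $\mu(\bd)\gg D$.

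If $\gamma=0$, the second part of lemma~\ref{conics} shows that the remaining vectors contribute
$$\ll\sum_{T\text{ dyadic}}\frac{\min(D^3,T^2D\log(2D))}{DT}\ll D\log(2D)^{1/2}.$$

Assume that $\gamma\neq0$. The operations $A\mapsto A'$ and $A\mapsto A^T$ permute the six coefficients, so they generate a finite set of systems from $A$. Let $K(R)\geq1$ be minimal such that, for each of these systems and each $T\in[1,R]$, the cubic form has at most $K(R)T^3$ primitive zeros of norm at most $T$. A vector $\bz'$ whose matrix has rank $2$ determines $\pm\bd$. So for $D\ll R$, the remaining vectors contribute
$$\ll\sum_{T\text{ dyadic}}\frac{\min(D^3,K(R)T^3)}{DT}\ll DK(R)^{1/3}.$$
Thus $E_A(D)\ll DK(R)^{1/3}$ for all these systems. We insert this in lemma~\ref{P} and \eqref{NP}, with a weight which is at least $1$ on the unit ball. Since $K$ is non-decreasing, we get $K(R)\ll\log(2R)+K(R)^{1/3}$. Hence $K(R)\ll\log(2R)$, which completes the proof.
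\end{proof}

\subsection{Conclusion}

Lemmas~\ref{P} and~\ref{E} and the inequality \eqref{NP} give
$$N(R)\leq(2\mathfrak c+o(1))R^3\log(R).$$
For the lower bound, we may assume that the coordinates of $\bz$ and the diagonal cofactors do not vanish on the support of $\varphi$, since they vanish on a set of Leray measure zero. Fix $\delta>0$. The quantity $P_A(R,R^{1-\delta})+P_{A^T}(R,R^{1-\delta})$ then counts each zero at most once, except for those with $|\bd|,|\be|\leq R^{1-\delta}$, which it counts twice.

For such a zero the adjugate has norm $\asymp R^2$, so $|g|\gg R^{2\delta}$. As in the proof of \eqref{gcdde}, the integer $g$ divides all the numbers $(a_+-a_-)w_iw_j$ and $(a_+-a_-)u_kw_k$. Hence $h(\bz)\gg R^{2\delta}$, and lemma~\ref{tail} shows that there are $O(R^{3-\delta/4+\eps})$ such zeros. We conclude that
$$N(R)\geq(2(1-\delta)\mathfrak c+o(1))R^3\log(R).$$
Letting $\delta$ tend to $0$ completes the proof of theorem~\ref{fourfold}.

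Let us finally compare the constant with Peyre's. The equations $M_A(\bz)\bd=0$ define a $\PP^2$-bundle over $\PP^2$, which is a small resolution of the fourfold. Let $\mathcal H$ and $\mathcal M$ be the hyperplane classes of $\PP^5$ and $\PP^2$. The anticanonical class is $3\mathcal H$. The effective cone is spanned by $\mathcal M$ and $2\mathcal H-\mathcal M$, which define the kernel and cokernel maps to $\PP^2$, so its constant is $2/9$. The finite Tamagawa factor is $\prod_p(1-1/p)\sigma_p$. The real one is $3\sigma_\infty/2$, where $\sigma_\infty$ is the Leray volume of the unit ball of the chosen norm. Peyre's prediction for the number of points of anticanonical height at most $R^3$ is therefore
$$\sigma_\infty\prod_p\left(1-\frac1p\right)\sigma_p\cdot R^3\log(R).$$
This agrees with theorem~\ref{fourfold}, since each point has two primitive representatives.

\end{document}
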